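\documentclass[11pt,twoside]{amsart}

\title{Equivariant Nielsen invariants without gap hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}

\begin{document}

\begin{abstract}
For a discrete group $G$ and an equivariant endomorphism $f$ of a cocompact proper smooth $G$-manifold, we determine the least number of fixed point orbits in the $G$-homotopy class of $f$. No gap between the dimensions of the fixed sets is required. The only hypothesis is that their two-dimensional components have finite fundamental group. Every compact surface with infinite fundamental group, even the torus, occurs in a counterexample.

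For $G$-Jiang manifolds we prove a converse of the equivariant Lefschetz fixed point theorem with no dimension hypothesis at all, using one Lefschetz number for each chamber. The equivariant Lefschetz class suffices on all such manifolds if and only if every finite subgroup of $G$ is the direct product of a $2$-group and a group of odd order.
\end{abstract}

\maketitle

\section{Introduction}

A self-map of a compact manifold with nonzero Lefschetz number has a fixed point. Nielsen theory provides a converse. By Wecken's theorem, in dimensions other than two the Nielsen number equals the least number of fixed points in a homotopy class. On a Jiang space, the Nielsen number vanishes as soon as the Lefschetz number does. See~\cite{brown,jiang} for this theory.

Let $G$ be a discrete group and let $f$ be an equivariant endomorphism of a cocompact proper smooth $G$-manifold $X$. Weber~\cite{weber} extended both statements to this setting under the \emph{standard gap hypotheses}: every component of a fixed set $X^H$ has dimension at least three, and its singular subset has codimension at least two. Her main theorem~\cite[Theorem~6.3]{weber} says that if $X$ satisfies these hypotheses and is a $G$-Jiang space, then $f$ is $G$-homotopic to a fixed point free map whenever the equivariant Lefschetz class $L_G(f)$ of L\"uck and Rosenberg~\cite{lr} is zero.

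We remove the gap hypotheses. The connected components of the sets of points with a given isotropy group are called \emph{chambers}, and we form fixed point classes inside the chambers. Theorem~\ref{thmwecken} describes exactly which numbers of fixed point orbits in these classes can be realized by maps $G$-homotopic to $f$. In particular, it computes the least number of fixed point orbits and, for finite $G$, the least number of fixed points. Reflections, isolated points and one-dimensional fixed sets are all allowed. We assume only that two-dimensional components of fixed sets have finite fundamental group.

Some restriction on surfaces is needed, since Jiang~\cite{jiangbraids} showed that Wecken's theorem fails when the Euler characteristic is negative. Theorem~\ref{thmsurface} shows that no compact surface with infinite fundamental group can be admitted. This includes the torus, the Klein bottle, the annulus and the M\"obius band, for which the non-equivariant theorem is true. When such surfaces occur, we obtain a lower bound and we reduce the existence of a fixed point free map to these surfaces, but we do not compute the minimum.

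For the converse of the Lefschetz theorem even this restriction disappears. On any $G$-Jiang manifold, $f$ is $G$-homotopic to a fixed point free map if and only if one integer $L(f;C)$ vanishes for each chamber $C$ (Theorem~\ref{thmmain}). The components of $L_G(f)$ are sums of these integers. Call a finite group \emph{$2$-split} if it is the direct product of a $2$-group and a group of odd order. We prove that the gap hypotheses can simply be deleted from Weber's theorem if and only if all finite subgroups of $G$ are $2$-split (Theorem~\ref{thmsplit}).

For compact Lie groups, the theory under gap hypotheses is due to Fadell and Wong~\cite{fw} and Wong~\cite{wong}, following Wilczy\'nski~\cite{wil}. Fomenko~\cite{fomenko} weakened Wong's assumptions for finite groups acting on polyhedra. The homotopical treatments of Klein and Williams~\cite{kw}, Ponto~\cite{ponto} and K\"u\c{c}\"uk~\cite{kucuk} keep the gap hypotheses in their converse theorems.

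The closest earlier work is that of Ferrario. In~\cite{fer99} he defines an index for equivariant maps, proves a converse of its Lefschetz property, and shows that it can be nonzero when the usual Nielsen invariants vanish; see also~\cite{fer03}. Our indices follow his idea of using local invariants of taut approximations. For finite groups and fixed sets of dimension at least three, the criterion that all of them vanish should be credited to him. He also discovered the role of $2$-split groups, for deformations of the identity~\cite{fer00} and for isovariant maps~\cite{fer01}. Local fixed point classes go back to Fadell and Husseini~\cite{fh}. Jezierski~\cite{jez} and Zhao~\cite{zhao} used them to refine Schirmer's relative Nielsen number~\cite{schirmer} for subspaces that cannot be by-passed. To our knowledge, the exact count in the present generality, the sharp condition on surfaces and the unrestricted theorem for $G$-Jiang manifolds are new.

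Section~\ref{sec2} introduces chamber classes and their indices, and Section~\ref{sec3} defines the Nielsen invariants. In Section~\ref{sec4} we prove that they are lower bounds and decide when the bounds are sharp. Section~\ref{sec5} studies the $G$-Jiang condition, in particular on surfaces. The converse theorems are proved in Section~\ref{sec6}.

\section{The chamber Lefschetz invariant}\label{sec2}

Throughout, $G$ is a discrete group, $X$ is a cocompact proper smooth $G$-manifold, possibly with boundary, and $f\colon X\to X$ is a continuous $G$-map. The interior of a manifold $Y$ is denoted by $\mathring Y$. By~\cite{illman}, $X$ has an equivariant triangulation. We fix one and subdivide it so that all unions of components of fixed sets are full subcomplexes.

A \emph{linear chart} around $x\in X$ is a $G_x$-invariant open neighborhood $U$ with $gU\cap U=\emptyset$ for $g\notin G_x$, identified equivariantly with an orthogonal $G_x$-representation. At boundary points we use the product of a representation with $[0,\infty)$. The same $U$ is a linear chart around every point of $U^{G_x}$. We write $[x,y]$ for a straight segment in $U$.

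A \emph{fixed component} is a connected component $Y$ of a fixed set $X^H$. We always take $H$ to be the full pointwise stabilizer of $Y$, and we set
\[
A=\{y\in Y\mid G_y\neq H\},\qquad W=\{g\in G\mid gY=Y\}/H .
\]
In the notation of~\cite{weber}, these are $Y=X^H(x)$, $A=X^{>H}(x)$ and $W=WH_x$. There are finitely many $G$-orbits of fixed components. The set $A$ is a locally finite union of fixed components of smaller dimension. The group $W$ acts properly and cocompactly on $Y$, and freely on $Y\setminus A$. A fixed component that meets $Y\setminus A$ contains $Y$. Either $f(Y)\cap Y=\emptyset$, or $f$ restricts to an endomorphism of the pair $(Y,A)$.

The components $C$ of $Y\setminus A$ are the \emph{chambers} of $Y$, and $W_C\leq W$ denotes the stabilizer of $C$. Each point of $X$ lies in exactly one chamber.

\begin{Def}
A \emph{marked point} of $f$ is a pair $(x,w)$, where $w$ is a path in $X^{G_x}$ from $x$ to $f(x)$. Two marked points are equivalent if one is joined to a $G$-translate of the other by a continuous family of marked points $(x_t,w_t)$ with all $x_t$ in one chamber. The equivalence classes are the \emph{chamber classes} of $f$, or \emph{classes} for short. They form the set $\cR(f)$.
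\end{Def}

The class of $(x,w)$ is said to lie \emph{over} the chamber $C$ containing $x$, and over the fixed component $Y$ of which $C$ is a chamber. If $f(Y)\subseteq Y$, the pairs $(x,[w])$ with $x\in C$ form a covering space of $C$ whose fiber can be identified with $\pi_1(Y)$. The classes over $C$ are the $W_C$-orbits of its components.

A $G$-homotopy from $f$ to $\varphi$ identifies $\cR(f)$ with $\cR(\varphi)$ by appending its tracks to the paths $w$. Whenever we write $\varphi\simeq_G f$, a homotopy is chosen and this identification is made. A fixed point $x$ of $\varphi$ then has a class in $\cR(f)$, that of the constant path at $x$. The same applies over $Y$ to $W$-homotopies of the pair $(Y,A)$.

\begin{Def}
A class $\beta$ \emph{covers} a class $\alpha$ if there is a continuous family of marked points $(x_t,w_t)$, $t\in[0,1]$, which represents $\beta$ for $t=0$, and which for $t>0$ stays in one chamber and represents $\alpha$.
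\end{Def}

\begin{Lem}\label{lemcover}
Let $(x,w)$ be any representative of $\beta$, and let $U$ be a linear chart around $x$. For $y\in U$ put $w_y=[y,x]*w*f([x,y])$. The classes covered by $\beta$ are exactly the classes of the marked points $(y,w_y)$.
\end{Lem}

\begin{proof}
Let $D(x,w)$ be the set of classes reached by families as above that start at $(x,w)$. The isotropy group is constant on $[x,y]\setminus\{x\}$, so the class of $(y,w_y)$ lies in $D(x,w)$. Conversely, take such a family, with isotropy group $H$ for $t>0$. For small $t$ its initial piece runs in the convex set $U^H$, so $w_t$ is homotopic to $w_{x_t}$ in $X^H$. Hence $D(x,w)$ is the set described in the statement.

By convexity, that set is unchanged when $(x,w)$ is replaced by $(x',w_{x'})$ with $x'\in U^{G_x}$. So $D(x,w)$ is locally constant along families in one chamber. It is also unchanged by translation, and therefore depends only on $\beta$.
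\end{proof}

In particular, $\beta$ covers itself and finitely many other classes, and these lie over fixed components of larger dimension.

We now define indices. Let $f(Y)\subseteq Y$, and let $\varphi$ be a $W$-map of the pair $(Y,A)$ with a $W$-homotopy of pairs to $f|_Y$. Call $\varphi$ \emph{tame} if $\Fix(\varphi)\setminus A$ is closed in $Y$, and \emph{taut} if it maps a neighborhood of $A$ into $A$. Taut maps are tame.

Let $\varphi$ be tame, and let $F_\alpha\subseteq Y\setminus A$ be its set of fixed points of class $\alpha$. The class of a fixed point is locally constant on $\Fix(\varphi)\setminus A$, and $W$ acts freely there. So $F_\alpha/W$ is compact, and it is open in the fixed point set of the map induced by $\varphi$ on the compact polyhedron $Y/W$. We denote its classical fixed point index by $i_\varphi(\alpha)$. For the same reason, $i_\varphi(\alpha)$ is invariant under homotopies whose fixed points outside $A$ form a closed subset of $Y\times[0,1]$.

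To make a map taut, write a point near $A$ as $(1-\tau)a+\tau b$ inside a simplex, with $a\in A$ and $b$ in the face disjoint from $A$. Change $\tau$ by the function that is zero on $[0,\eps]$, the identity on $[2\eps,1]$ and affine in between. This gives a taut $W$-map $r=r^\eps$ of $Y$, and a linear homotopy $r_s$ from $\id$ to $r$ relative to $A$. Its support and its tracks become small as $\eps\to0$. The map $\varphi r$ is taut for every $\varphi$.

\begin{Lem}\label{lemindex}
The integer $i_\varphi(\alpha)$ is the same for all taut $\varphi$. It has this value also when $\varphi$ has no fixed points in $A$.
\end{Lem}

\begin{proof}
Let $\varphi_t$ be a homotopy between taut maps. The concatenation of $\varphi_0r_s$, $\varphi_tr$ and $\varphi_1r_{1-s}$ is homotopic to it relative to the ends, so it identifies the classes in the same way. It maps one neighborhood of $A$ into $A$ at all times. Hence $i_{\varphi_0}=i_{\varphi_1}$. If $\varphi$ has no fixed points in $A$ and $\eps$ is small, then $\varphi$ and $\varphi r$ have the same fixed points and agree near them.
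\end{proof}

\begin{Def}
This common value is the \emph{index} $i(\alpha)$. The class $\alpha$ is \emph{essential} if $i(\alpha)\neq0$. The \emph{chamber Lefschetz invariant} of $f$ is $\sum_\alpha i(\alpha)\cdot\alpha\in\Z\cR(f)$, and the \emph{Lefschetz number of a chamber} $C$ is
\[
L(f;C)=\sum_{\alpha\text{ over }C} i(\alpha).
\]
\end{Def}

By cocompactness only finitely many classes are essential. The indices can be read off from cellular chains. Suppose that $f$ is cellular and $f(Y)\subseteq Y$. For each orbit $We$ of open simplices in $Y\setminus A$, choose a lift $\tilde e$ to the universal covering $\tilde Y$. A lift $\tilde f$ of $f|_Y$ determines a class $[\tilde e,\tilde f]$, by projecting a path from a point $\tilde x\in\tilde e$ to $\tilde f(\tilde x)$. Let $\inc(\tilde f,\tilde e)$ be the coefficient of $\tilde e$ in the chain $\tilde f_\#(\tilde e)$, and define $\inc(f,e)$ likewise in $Y$.

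\begin{Prop}\label{propcell}
For a class $\alpha$ over $Y$ and a chamber $C$ of $Y$,
\[
i(\alpha)=\sum_{We}(-1)^{\dim e}\!\!\sum_{[\tilde e,\tilde f]=\alpha}\!\!\inc(\tilde f,\tilde e),
\qquad
L(f;C)=\sum_{W_Ce\subseteq C}(-1)^{\dim e}\inc(f,e).
\]
\end{Prop}

\begin{proof}
Define $\rho\colon Y\to Y$ by replacing each barycentric coordinate $t_v$ by $\max(t_v-\eps,0)$ and normalizing. It is homotopic to the identity through $W$-maps preserving every closed simplex, and it maps a neighborhood of each closed simplex into that simplex. So $\varphi=f\rho$ is taut, has the same incidence numbers as $f$, and maps a neighborhood of each skeleton into that skeleton.

It follows that the fixed points of $\varphi$ in an open $p$-simplex $e$ form a compact set, and that near this set $\varphi$ takes values in $e$. Their index may therefore be computed in $e$. For a lift $\tilde\varphi$, collapse the complement of $\tilde e$ in the $p$-skeleton of $\tilde Y$ to a point. We get a self-map of $S^p$ of degree $d=\inc(\tilde\varphi,\tilde e)$ which is constant near the basepoint. Its Lefschetz number is $1+(-1)^pd$, and the basepoint has index $1$. So the fixed points of $\tilde\varphi$ in $\tilde e$ have index $(-1)^pd$. Summing gives both formulas.
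\end{proof}

The equivariant Lefschetz class $L_G(f)$ has one component $L_G(f)_Y$ for each orbit of fixed components with $f(Y)\subseteq Y$. It is the sum of the numbers $(-1)^{\dim e}\inc(f,e)$ over all orbits $We$ in $Y\setminus A$~\cite[Sections~1 and~3]{lr}. Hence
\begin{equation}\label{eqsum}
L_G(f)_Y=\sum_{WC}L(f;C),
\end{equation}
where the sum runs over the $W$-orbits of chambers of $Y$. Similarly, the invariant $\lambda_G(f)$ used in~\cite{weber} is the image of the chamber Lefschetz invariant under the coarser equivalence relation in which $x_t$ may move through all of $Y$. The two relations agree when $A$ has codimension at least two.

\section{Equivariant Nielsen Invariants}\label{sec3}

We will see that one fixed point can account for all the essential classes that its class covers. On circles there is a further constraint, which we describe first.

Let $Y=\R/\Z$ be a fixed component with $f(Y)\subseteq Y$, parametrized so that $W$ acts isometrically. Let $C$ be a chamber of $Y$. Choose a component $\tilde C\subseteq\R$ of its preimage and a lift $\tilde f$, and put $\delta_f=\tilde f-\id$. For $\varphi\simeq_Gf$ define $\delta_\varphi$ by lifting the homotopy. The fixed points of $\varphi$ in $C$ are given by the solutions of $\delta_\varphi=k$ with $k\in\Z$.

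We call $C$ an \emph{integral chamber} if $C\neq Y$, or if $C=Y$ and $f|_Y$ has degree one. In both cases the integer $k$ identifies the classes over $C$ with $\Z$.
\begin{itemize}
\item If $C\neq Y$, then $\tilde C=(a,b)$ and $W_C$ is trivial. The endpoints are zero-dimensional fixed components, so every $G$-homotopy is stationary on them. Let $J_C$ be the closed interval with endpoints $\delta_f(a)$ and $\delta_f(b)$.
\item If $C=Y$, then $\delta_\varphi$ descends to the circle $Y/W$. Put $J_C=\emptyset$.
\end{itemize}

\begin{Def}\label{defadm}
A finitely supported function $m\colon\cR(f)\to\{0,1,2,\dots\}$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] Every essential class is covered by a class in $\supp m$.
\item[(A2)] If $\alpha$ lies over a zero-dimensional fixed component, then $m(\alpha)=1$.
\item[(A3)] For an integral chamber $C$, let $I_C\subseteq\R$ be the convex hull of $J_C$ and of the classes over $C$ in $\supp m$. Then $m(k)\geq1$ for every integer $k$ in the interior of $I_C$, and $m(k)\geq2$ if in addition $k\notin J_C$.
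\end{enumerate}
\end{Def}

A \emph{weight} $c$ assigns a non-negative integer to each $G$-orbit of chambers, and hence to each class and to each orbit in $X$.

\begin{Def}
The \emph{equivariant Nielsen invariant} of $f$ with weight $c$ is
\[
\cN_G(f;c)=\min\Bigl\{\sum_\alpha c(\alpha)\,m(\alpha)\;\Big|\;m\text{ admissible}\Bigr\}.
\]
We write $\cN_G(f)$ when $c=1$.
\end{Def}

A class over a point has index one and is covered only by itself. So if no fixed component is a circle, $\cN_G(f)$ is just the least size of a set of classes that covers all essential classes. This should be compared with the invariant $N^G(f)$ of~\cite{weber}.

\begin{Prop}\label{propzero}
The numbers $\cN_G(f;c)$ are $G$-homotopy invariants. We have $\cN_G(f)=0$ if and only if no class is essential.
\end{Prop}

\begin{proof}
The identification of classes along a $G$-homotopy preserves the covering relation, the indices and the intervals $J_C$. If $m=0$ is admissible, then no class is essential by (A1). Conversely, a class over a point has index $1$, and an integer in the interior of some $J_C$ is a class of index $\pm1$. If there are no essential classes, then $m=0$ therefore satisfies all three conditions.
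\end{proof}

\section{Lower Bound Property}\label{sec4}

\begin{Def}
For $\varphi\simeq_Gf$, let $m_\varphi(\alpha)$ be the number of fixed point orbits of $\varphi$ of class $\alpha$. Let $\cM_G(f;c)$ be the least total weight of the fixed point orbits of a map $\varphi\simeq_Gf$.
\end{Def}

The weight $c=1$ counts fixed point orbits. For finite $G$, the weight $[G:G_x]$ counts fixed points. Weights with values $0$ and $1$ count the orbits in prescribed chambers, such as the orbits meeting $Y$ or $Y\setminus A$.

\begin{Prop}\label{proplower}
For every $\varphi\simeq_Gf$ the function $m_\varphi$ is admissible, once any infinite values are replaced by $2$. Hence $\cN_G(f;c)\leq\cM_G(f;c)$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lemcover}, the fixed points near a fixed point $x$ have classes covered by the class of $x$. So $m_\varphi$ has finite support, by cocompactness.

Let $\alpha$ be an essential class over $Y$. For every small $\eps$, the map $\varphi r^\eps$ has a fixed point $y_\eps\in Y\setminus A$ of class $\alpha$. As a class of $\varphi$, it is represented by $y_\eps$ and the reverse $w_\eps$ of the path $s\mapsto\varphi(r^\eps_s(y_\eps))$. After translating by $W$ and passing to a sequence $\eps\to0$, the points $y_\eps$ converge to some $x\in Y$. Then $\varphi(x)=x$, and $w_\eps$ converges to the constant path. Let $U$ be a linear chart around $x$. For small $\eps$, both $w_\eps$ and $[y_\eps,x]*\varphi([x,y_\eps])$ lie in the convex set $U^H$. By Lemma~\ref{lemcover} the class of $x$ covers $\alpha$. This proves (A1).

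Condition (A2) is clear. For (A3), the image of $\delta_\varphi$ on the closure of $\tilde C$ contains $I_C$. If $k$ is an interior point of $I_C$, then $\delta_\varphi-k$ takes both signs and so has a zero in $\tilde C$. If also $k\notin J_C$, then $\delta_\varphi-k$ either has the same sign at both ends or is a function on the circle $Y/W$. In either case it has at least two zeros.
\end{proof}

We call a fixed component \emph{exceptional} if it is a surface with infinite fundamental group. Away from these components the bound is sharp. The proof begins with a local form of Wecken's method.

Let $M$ be a connected $n$-manifold without boundary, let $B$ be the unit ball of a chart $\R^n\subseteq M$, and let $\varphi\colon B\to M$ be a map. The pairs $(x,[w])$, with $x\in B$ and $w$ a path from $x$ to $\varphi(x)$, form a trivial covering of $B$. Each fixed point lies on one of its sheets, and a homotopy relative to $\partial B$ identifies the sheets.

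\begin{Lem}\label{lemball}
Assume that $n\geq3$, or that $n=2$ and $\pi_1(M)$ is finite. Let $\varphi$ have no fixed points on $\partial B$. Choose finitely many distinct points $y_j\in\mathring B$, and for each of them a sheet and an integer $k_j$. Suppose that on every sheet the sum of the $k_j$ equals the index of the fixed points of $\varphi$ on that sheet. Then $\varphi$ is homotopic relative to $\partial B$ to a map whose fixed points are exactly the $y_j$, with the chosen sheets and with indices $k_j$.
\end{Lem}

\begin{proof}
Choose diffeomorphisms $h_x$ of $M$, depending continuously on $x\in B$ and compactly supported in the chart, with $h_x(z)=z-x$ for $z\in 2B$. Replacing $\varphi$ by $x\mapsto h_x(\varphi(x))$ is a bijection on maps $B\to M$ which turns fixed points into preimages of $0$. Lift the new map to $\hat\varphi\colon B\to\tilde M$, and let $O\subseteq\tilde M$ be the preimage of $0$. The sheets correspond to the points of $O$, and the indices are $(-1)^n$ times the local degrees of $\hat\varphi$.

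The Hurewicz map
\[
\pi_n(\tilde M,\tilde M\setminus O)\to H_n(\tilde M,\tilde M\setminus O)=\bigoplus_O\Z
\]
is an isomorphism. For $n\geq3$, both spaces are simply connected and the relative Hurewicz theorem applies. For $n=2$, the surface $M$ is $\R^2$, $S^2$ or $\R P^2$. The pair is then $(\R^2,\R^2\setminus\{0\})$, or $S^2$ with the complement of one or two points, and the claim follows by comparing the homotopy and homology sequences.

We construct a map $u\colon(B,\partial B)\to(\tilde M,\tilde M\setminus O)$ with the required preimages of $O$. On a small ball $B_j$ around $y_j$, take the cone on a map of degree $(-1)^nk_j$ to a small sphere around the chosen point of $O$. Join the $B_j$ by arcs to one point of $\partial B$, and map the arcs into the connected space $\tilde M\setminus O$. Finally, retract $B$ onto the union of the balls and arcs, sending no further points into the interiors of the $B_j$.

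The maps $u$ and $\hat\varphi$ have the same Hurewicz image, so they are homotopic as maps of pairs. Insert the boundary homotopy, which avoids $O$, into a thin collar of $\partial B$. This turns $u$ into a map that is homotopic to $\hat\varphi$ relative to $\partial B$ and still has the required preimages of $O$.
\end{proof}

In the next two lemmas, $Y$ is a non-exceptional fixed component of dimension $n\geq2$, and $\varphi\colon Y\to\mathring Y$ is a tame $W$-map of pairs homotopic to $f|_Y$. All deformations are $W$-equivariant, relative to $A$, and take values in $\mathring Y$.

\begin{Lem}\label{lemcoalesce}
Let $m$ be a finitely supported non-negative integer function on the classes over $Y$, with $m(\alpha)>0$ whenever $i_\varphi(\alpha)\neq0$. Then $\varphi$ can be deformed to have exactly $m(\alpha)$ fixed point orbits of class $\alpha$ in $Y\setminus A$, for every $\alpha$.
\end{Lem}

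\begin{proof}
The set $\Fix(\varphi)\setminus A$ is cocompact, and $W$ acts freely near it. By transversality in the quotient, a small deformation near this set leaves finitely many orbits and does not change $i_\varphi$.

Apply Lemma~\ref{lemball} in small balls with disjoint translates, and extend equivariantly. In this way we can move a fixed point, together with its sheet, along any path in the interior of its chamber that avoids the other fixed point orbits. We can merge two nearby fixed points on the same sheet. We can also delete or create a fixed point of index zero on any sheet.

Since $n\geq2$, paths can be chosen to avoid finitely many orbits. So all orbits of class $\alpha$ can be merged into one orbit of index $i_\varphi(\alpha)$, which we delete if the index is zero. Then we create the missing number of orbits of index zero.
\end{proof}

\begin{Lem}\label{lememit}
Let $x\in A$ be an isolated fixed point of $\varphi$, let $U$ be a linear chart around $x$, and let $y\in U\cap(Y\setminus A)$. Let $\alpha$ be the class of $(y,[y,x]*\varphi([x,y]))$, and let $k\in\Z$. Then $\varphi$ can be deformed to acquire exactly one new fixed point orbit, of class $\alpha$ and index $k$, and to be unchanged near its old fixed points outside $A$.
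\end{Lem}

\begin{proof}
We take $x$ as the origin of $U$. Let $B\subseteq U^H$ be the convex hull of $x$ and a very small ball around $y$. Then $B\setminus\{x\}$ lies in one chamber. It is disjoint from its translates by elements outside $H$, because different points of the orbit $G_xy$ lie on different rays. After scaling $B$ towards $x$, we have $\varphi(B)\subseteq U^H$, and $x$ is the only fixed point in $B$.

Apply Lemma~\ref{lemball} with $M=U^H$ to create two fixed points $y_+,y_-\in\mathring B$ of indices $k$ and $-k$, not collinear with $x$. Let $B'\subseteq B$ be the convex hull of $x$ and a small ball around $y_-$, chosen so that $y_+\notin B'$. The map $v=\id-\varphi\colon B'\to U^H$ vanishes on $\partial B'$ only at $x$. Identify the domain $B'$ with a round ball, and define
\[
v'\bigl((1-t)x+tz\bigr)=t\,v(z),\qquad z\in\partial B',\ t\in[0,1].
\]
This map is continuous because $v(x)=0$. It agrees with $v$ on $\partial B'$ and vanishes only at $x$. Deform $v$ linearly to $v'$, and extend equivariantly. The only new fixed point orbit is that of $y_+$. Its class is $\alpha$, since all the paths involved lie in the convex set $U^H$.
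\end{proof}

\begin{Prop}\label{propstep}
Let $m$ be admissible, and let $Y$ be a non-exceptional fixed component. Let $\varphi\simeq_Gf$ take values in $\mathring X$, with $m_\varphi=m$ over all fixed components contained in $A$. Then $\varphi|_Y$ can be deformed $W$-equivariantly, relative to $A$ and within $\mathring X$, so that $m_\varphi=m$ holds over $Y$ as well.
\end{Prop}

\begin{proof}
We may assume $\varphi(Y)\subseteq Y$. For $\dim Y=0$ the claim is (A2).

Let $\dim Y\geq2$. Replace $\varphi|_Y$ by the taut map $\varphi r$. Its fixed points in $A$ are unchanged and are now isolated in $Y$, and $i_\varphi(\alpha)=i(\alpha)$ for all $\alpha$ over $Y$. Suppose that $\alpha$ is essential and $m(\alpha)=0$. By (A1), it is covered by a class $\beta\neq\alpha$ with $m(\beta)>0$. This class lies over a fixed component in $A$, so it contains a fixed point $x$. After translating $x$, Lemma~\ref{lemcover} provides a point $y$ as in Lemma~\ref{lememit}. Use that lemma to create an orbit of class $\alpha$ and index $-i(\alpha)$. The map remains tame, and now $i_\varphi(\alpha)=0$. After doing this for all such $\alpha$, apply Lemma~\ref{lemcoalesce}.

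Let $\dim Y=1$. Using an invariant metric, identify $\tilde Y$ with an interval in $\R$. We treat one orbit of chambers $C$ at a time, with $\tilde C$ and $\delta=\delta_\varphi$ as in Section~\ref{sec3}. By cocompactness there are two possibilities. Either $\tilde C$ has endpoints $a<b$ and $W_C$ is trivial, or $\tilde C=\R$, the lifts of $W$ form a translation group $\ell\Z$, and $\delta(t+\ell)=\delta(t)+k_0$ for an integer $k_0$. Here $k_0=0$ unless $Y$ is a circle.

By a linear homotopy, we may replace $\delta$ by any function with the same end values or the same periodicity, provided that $\id+\delta$ takes values in the interior of $\tilde Y$. If $\delta$ attains an integer $k$ on the closure of $\tilde C$, we can add any number of solutions of $\delta=k$. For this, multiply $\delta-k$ near such a point by a function with values in $[0,1]$ and finitely many zeros. If $Y$ is not a circle, only $k=0$ matters and this can be done anywhere. So it suffices to achieve $m_\varphi\leq m$ over $C$ and, if $Y$ is a circle, to attain every class in $\supp m$.

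Suppose that $Y$ is not a circle. There is one class $\alpha$ over $C$. If $\tilde C=\R$, take $\delta=1$. Otherwise take $\delta$ affine, or a small positive bump if both end values are zero. This function has an interior zero only when the end values have opposite signs, and then it has exactly one. In that case $i(\alpha)=\pm1$, and no other class covers $\alpha$ because neither end is fixed. So $m(\alpha)\geq1$ by (A1).

Suppose that $Y$ is a circle and $C$ is not integral. Then $C=Y$ and $k_0\neq0$, and the classes form the set $\Z/k_0$. An affine $\delta$ gives one orbit of index $\pm1$ in each class. Again (A1) gives $m\geq1$ on these classes.

Finally let $C$ be integral. If $I_C=\emptyset$, take $\delta=1/2$. Otherwise let $I_C=[p,q]$. If $p=q$, let $\delta-p$ be a small bump which vanishes only at the ends, or once per period. Now let $p<q$. If $C=Y$, let $\delta$ run strictly monotonically from $p$ to $q$ and back in each period. If $C\neq Y$ and, say, $\delta(a)\leq\delta(b)$, let it run from $\delta(a)$ down to $p$, up to $q$, and down to $\delta(b)$, omitting legs of length zero. An integer in $(p,q)$ is attained once if it lies in $J_C$, and twice otherwise. The values $p$ and $q$ are attained in $\tilde C$ at most once each per period, and only if they lie in $\supp m$. So $m_\varphi\leq m$ by (A3).
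\end{proof}

\begin{Thm}\label{thmwecken}
Let $G$ be a discrete group, and let $X$ be a cocompact proper smooth $G$-manifold whose two-dimensional fixed components have finite fundamental group. Let $f\colon X\to X$ be a $G$-map. A function $m\colon\cR(f)\to\{0,1,2,\dots\}$ equals $m_\varphi$ for some $\varphi\simeq_Gf$ if and only if it is admissible. In particular, for every weight $c$,
\[
\cM_G(f;c)=\cN_G(f;c).
\]
\end{Thm}

\begin{proof}
Necessity is Proposition~\ref{proplower}. Let $m$ be admissible. Using an equivariant collar, deform $f$ into $\mathring X$. List representatives $Y_1,Y_2,\dots$ of the orbits of fixed components by increasing dimension, and put $X_j=GY_1\cup\dots\cup GY_j$.

Suppose that $m$ has been realized on $X_{j-1}$, and let $Y=Y_j$. Then $A\subseteq X_{j-1}$, while $Y\setminus A$ is disjoint from $X_{j-1}$ and from the other translates of $Y$. So the deformation of Proposition~\ref{propstep} defines a $G$-homotopy on $X_j$ relative to $X_{j-1}$. Since $X_j$ is a $G$-subcomplex, it extends to a $G$-homotopy of maps $X\to\mathring X$. After finitely many steps $m$ is realized on $X$.
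\end{proof}

The next theorem shows that no further compact surface can be allowed. We write $\Sigma_3$ for the symmetric group on three letters.

\begin{Thm}\label{thmsurface}
Let $S$ be a compact connected surface with infinite fundamental group, and let $G=\Sigma_3\times\Sigma_3$. There are a compact smooth $G$-manifold $X$, all of whose two-dimensional fixed components are homeomorphic to $S$, and a $G$-map $f\colon X\to X$ with $\cN_G(f)=0$ which is not $G$-homotopic to a fixed point free map.
\end{Thm}

\begin{proof}
1) We construct two systems of curves in $S$ and a map preserving them. Choose a simple closed curve $\theta_1\subseteq\mathring S$ on which some element of $H^1(S;\Z)$ takes the value $1$. Let $\theta_2$ be a small section of its normal bundle, meeting $\theta_1$ transversally in at least three points. The graph $\Theta=\theta_1\cup\theta_2$ bounds a cyclic chain of lens-shaped discs. Their union is homotopy equivalent to $\theta_1$, so it is a retract of $S$. Compose a retraction with a homeomorphism that shifts each lens to the next and preserves $\theta_1$ and $\theta_2$. This gives a fixed point free map $f_0\colon S\to S$.

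Fix a lens $\Lambda$. The universal covering of $\mathring S$ is a plane, in which each component of the preimage of $\Theta$ is an infinite chain. In one such chain, take the commutator of two loops that encircle two different lifts of $\Lambda$. Let $\omega$ be its projection to $\Theta$. For $q\in\mathring\Lambda$, the loop $\omega$ is null-homotopic in $S$ but not in $S\setminus\{q\}$. Every lift of $\omega$ has winding number zero around every lift of $q$.

Write $\omega=\omega_1*\dots*\omega_{2n}$ with $n\geq2$, where $\omega_j$ lies in $\theta_1$ for odd $j$ and in $\theta_2$ for even $j$. In $\mathring\Lambda$ place a necklace of round discs $D_1,\dots,D_{2n}$, in which cyclically consecutive discs overlap and all others are disjoint. Their union $N$ is an annulus. It separates an inner disc $D$ from an outer annulus $P$ in $\Lambda$. Put
\[
R_1=\theta_1\cup\bigcup_{j\text{ odd}}\partial D_j,\qquad R_2=\theta_2\cup\bigcup_{j\text{ even}}\partial D_j .
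\]
Define $f_S=f_0$ outside $\mathring\Lambda$. Send each overlap $D_j\cap D_{j+1}$ to the endpoint of $\omega_j$, and send the rest of $D_j$ along $\omega_j$. Both boundary curves of $N$ are then mapped along $\omega$. Since $\omega$ and $f_0|_{\partial\Lambda}$ are null-homotopic, $f_S$ extends over $D$ and $P$. It preserves $R_1$ and $R_2$, and all its fixed points lie in the interiors of $D$ and $P$.

For any lift $\tilde f_S$, the index on a lift of $D$ or $P$ is computed from the winding numbers of $\id-\tilde f_S$ along the boundary curves. Along a boundary curve of $N$, this is the winding number of a lift of $\omega$ around a lift of $q$, which is zero. Along $\partial\Lambda$ it is zero because $f_0$ has no fixed points. So all these indices vanish.

2) We realize $R_1\cup R_2$ as a singular set. If $S$ has boundary, attach an open collar to get a surface $S'$. Choose a smooth function $\psi\colon S'\to[0,\infty)$ with regular value $1$ such that $S=\psi^{-1}[0,1]$ and $\partial S=\psi^{-1}(1)$. If $S$ is closed, take $S'=S$ and $\psi=0$. For $j=1,2$, choose a Euclidean line bundle $L_j$ over $S'$ with a section $\phi_j$ that vanishes transversally along $R_j$ and nowhere else.

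The $j$-th factor of $G$ acts on $L_j\otimes\C$ by cube roots of unity and complex conjugation. It acts on a copy of $\R^3$ by the sign character. Since cubing is odd, $v\mapsto v^3$ is a well-defined self-map of $L_j\otimes\C$. Let $X$ be the set of tuples $(s,v_1,v_2,u_1,u_2)$, with $s\in S'$, $v_j\in(L_j\otimes\C)_s$ and $u_j\in\R^3$, such that
\[
\RRe v_j^3=\phi_j(s)\quad(j=1,2),\qquad \psi(s)+\sum_{j=1}^2\bigl(|\IIm v_j^3|^2+|u_j|^2\bigr)\leq1 .
\]
Where $v_j\neq0$, we can use $v_j^3$ as a coordinate. Where $v_j=0$, we have $s\in R_j$. Since $R_1$ and $R_2$ are transversal, the two equations are independent. The value $1$ is regular for the left side of the inequality: one can vary a nonzero $\IIm v_j^3$ or $u_j$, and if all of these vanish then $s\in\partial S$ and one can vary $s$. So $X$ is a compact smooth $G$-manifold.

A subgroup with projections $K_1,K_2\leq\Sigma_3$ has a fixed set of dimension $2+d_1+d_2$, where $d_j=4,0,2,-1$ for $|K_j|=1,2,3,6$ respectively. So the two-dimensional fixed components are the translates of $X^H$, where $H$ is generated by the two conjugations. The projection identifies $X^H$ with $S$. Its Weyl group is trivial, and $R_j$ is the set of its points fixed by the $j$-th factor of $G$.

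The set $Z=GX^H$ is given by $u_j=0$ and $\IIm v_j^3=0$. There is a $G$-retraction $X\to Z$, which sends $u_j$ to $0$ and $v_j$ to the nearest cube root of $\phi_j(s)$. Since $f_S$ preserves $R_1$ and $R_2$, it extends to a $G$-map of $Z$. Let $f$ be the retraction followed by this map.

3) No class of $f$ is essential. Over $S$ this follows from step~1 and Lemma~\ref{lemindex}. The smaller fixed components in $Z$ contain no fixed points. Any other fixed component $Y$ meets $Z$ only in its singular set $A$, so if $f(Y)\subseteq Y$, then $f(Y)\subseteq A$. Hence $\cN_G(f)=0$.

Let $\varphi\simeq_Gf$. The homotopy preserves $S$ and $R_1\cup R_2$. So $\varphi|_{\partial D}$ is homotopic to $\omega$ within the component $\Theta$ of $R_1\cup R_2$. Fix $q\in D$. Choose homeomorphisms $h_z$ of $S$, depending continuously on $z\in D$ and supported in $\mathring\Lambda$, with $h_z(z)=q$. If $\varphi$ had no fixed point in $D$, then $z\mapsto h_z(\varphi(z))$ would extend $\varphi|_{\partial D}$ to a map $D\to S\setminus\{q\}$. This contradicts the choice of $\omega$.
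\end{proof}

\section{The $G$-Jiang Condition}\label{sec5}

We recall the condition of~\cite[Definition~5.2]{weber}.

\begin{Def}
The manifold $X$ is a \emph{$G$-Jiang space} if, for every fixed component $Y$ and every $x\in Y$, each element of $\pi_1(Y,x)$ is the track of $x$ under a $G$-homotopy from $\id_X$ to $\id_X$.
\end{Def}

For example, this holds if all fixed components are simply connected.

\begin{Prop}\label{propjiang}
Let $X$ be a $G$-Jiang space and let $C$ be a chamber. All classes over $C$ have the same index. They are all inessential if and only if $L(f;C)=0$. This is the case if there are infinitely many of them.
\end{Prop}

\begin{proof}
Fix $x\in C$. Any two classes over $C$ have representatives $(x,w)$ and $(x,w')$. Choose a $G$-homotopy $h_t$ from the identity to itself whose track at $f(x)$ is homotopic to $w^{-1}*w'$. The self-homotopy $h_tf$ of $f$ carries the first class to the second, so their indices agree. The remaining claims follow because only finitely many classes are essential.
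\end{proof}

A $G$-Jiang space may have exceptional components. The Jiang condition excludes configurations like the one in Theorem~\ref{thmsurface}, and the fixed points can be removed directly.

\begin{Prop}\label{propflat}
Let $X$ be a $G$-Jiang space and let $Y$ be an exceptional fixed component. Let $\varphi\colon Y\to\mathring Y$ be the restriction of a $G$-map. Suppose that it has no fixed points in $A$ and that $L(\varphi;C)=0$ for all chambers $C$ of $Y$. Then $\varphi$ can be deformed $W$-equivariantly, relative to $A$ and within $\mathring Y$, to a fixed point free map.
\end{Prop}

\begin{proof}
1) We first determine the structure of $Y$. Let $\Gamma$ be the group of all lifts of elements of $W$ to $\tilde Y$. It contains $\pi_1(Y)$ as the deck group. By the Jiang condition, each deck transformation is the end of a lifted $G$-homotopy that starts at the identity. Such a lift commutes with $\Gamma$ at all times. It also preserves each component of the preimage of each fixed component in $Y$.

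Hence $\pi_1(Y)$ is central in $\Gamma$, and so it is isomorphic to $\Z$ or $\Z^2$. Moreover, no fixed component in $A$ is simply connected, so all of them are circles. These circles are disjoint, since an intersection point would be a fixed component. They lie in $\mathring Y$, and each component of their preimage is invariant under $\pi_1(Y)$.

It follows that a nontrivial element of $W$ which fixes a point is locally the reflection in a circle of $A$. So $Y/W$ is a compact surface. Cutting it along the image of $A$ gives one compact connected surface $P_C$ for each orbit of chambers. By Proposition~\ref{propcell}, $\chi(P_C)=L(\id;C)$. Since $\pi_1(Y)$ is infinite and central in $\Gamma$, the identity has infinitely many classes over $C$. Proposition~\ref{propjiang} gives $\chi(P_C)=0$; this is Gottlieb's argument~\cite{gottlieb}.

So each $P_C$ is a torus, a Klein bottle, an annulus or a M\"obius band. Give the $P_C$ flat metrics whose boundary circles are geodesics of length one, chosen so that the gluing maps are isometries. Lifting these metrics, we identify $\tilde Y$ with the Euclidean plane or a strip. The group $\Gamma$ acts by isometries, and the preimage of $A$ consists of straight lines.

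2) Let $\pi_1(Y)\cong\Z^2$. Then $Y$ is a flat torus and $A=\emptyset$, and $W$ acts by translations because of centrality. The difference $\varphi-\id$ descends to a map of tori $Y/W\to Y$ of degree $\pm L(\varphi;Y)=0$. It is therefore homotopic to an affine map whose image is a point or a circle missing $0$. This gives the required deformation.

In the remaining cases $\pi_1(Y)$ is generated by a translation or a glide reflection $\tau$. After scaling, we have coordinates $\tilde Y=\R\times T$, with $T$ an interval, in which $\tau(x,y)=(x+1,\pm y)$. The lines over $A$ are invariant under $\tau$, so they are horizontal. Every $\gamma\in\Gamma$ commutes with $\tau$ and thus has the form
\[
\gamma(x,y)=\bigl(x+a(\gamma),\,\pm y+b(\gamma)\bigr).
\]
Choose a lift of $\varphi$ and write $\tilde\varphi-\id=(\delta_1,\delta_2)$.

3) Let $\tau$ be a glide reflection. Then $b(\gamma)=0$ for all $\gamma$. By cocompactness, $Y$ is a compact M\"obius band and $W$ is finite. The set $A$ is empty or is the core circle.

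Let $d$ be the degree of $\varphi$ on $\pi_1(Y)$. If $A$ is the core, then $d=1$ because $\varphi|_A$ has no fixed points. If $A=\emptyset$, then $1-d=L(\varphi)=|W|\,L(\varphi;Y)=0$. Now write $\tilde\varphi\gamma=\eta(\gamma)\gamma\tilde\varphi$ with $\eta(\gamma)\in\pi_1(Y)$. By centrality, $\eta$ is a homomorphism to $\Z$. It vanishes on the finite index subgroup $\pi_1(Y)$, so it is trivial. Hence $\delta_1$ is $\Gamma$-invariant.

Deform $\delta_1$ linearly to the constant $1/2$ if $A=\emptyset$, and to $\delta_1(x,0)$ otherwise. The new function takes no integer values, so the new map has no fixed points.

4) Let $\tau$ be a translation, so that $Y=\R/\Z\times T$. We regard $\delta_1$ as a $W$-invariant map $Y\to\R/\Z$. The function $\delta_2$ changes sign under the elements of $W$ that reverse $y$, and it is invariant under the others. We treat each orbit of chambers separately.

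Suppose that $C$ has closure $\R/\Z\times[y_1,y_2]$. On an end circle that lies in $A$, the function $\delta_2$ is constant, because $\varphi$ maps this circle into a circle of $A$. Deform $\delta_2$ linearly to the affine function of $y$ that interpolates its mean values on the two ends. If both mean values are zero, use instead a small multiple of $\sin\bigl(2\pi(y-y_1)/(y_2-y_1)\bigr)$. This deformation is $W_C$-equivariant, is relative to $A$ and stays in $\mathring Y$.

The new $\delta_2$ either has no zeros in $C$, in which case we are done, or vanishes in $C$ on a single circle $Q$, where it changes sign. The group $W_C$ acts freely on $Q$ by rotations. The fixed points in $C$ are the zeros of $\delta_1$ on $Q$. By Lemma~\ref{lemindex}, the degree of $\delta_1\colon Q/W_C\to\R/\Z$ is $\pm L(\varphi;C)=0$. So we can deform $\delta_1$ near $Q$ until it equals $1/2$ on $Q$. No fixed points remain in $C$.

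If $C$ is unbounded, then cocompactness gives $C=Y=\R/\Z\times\R$, and $W$ acts freely. If no element reverses $y$, deform $\delta_2$ to $1$. Otherwise $Y/W$ is a Klein bottle with fundamental group $\Gamma$. Its first Betti number is one, so $a(\Gamma)=a_0\Z$ for some $a_0>0$, and the map $x/a_0\colon Y/W\to\R/\Z$ generates $H^1(Y/W;\Z)$. The orientation character of the Klein bottle is the reduction of this generator modulo two. Thus $\gamma$ reverses $y$ exactly when $a(\gamma)/a_0$ is odd. We can therefore deform to
\[
\delta_1=kx/a_0+1/2,\qquad \delta_2=\sin(\pi x/a_0)
\]
for some $k\in\Z$. At the zeros of $\delta_2$ we have $\delta_1=1/2$ in $\R/\Z$, so there are no fixed points.
\end{proof}

\section[Converse of the Equivariant Lefschetz Fixed Point Theorem]{The Converse of the Equivariant Lefschetz Fixed Point Theorem}\label{sec6}

Without any hypothesis on $X$, the indices detect everything except what happens on the exceptional components.

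\begin{Thm}\label{thmreduce}
Let $G$ be a discrete group, let $X$ be a cocompact proper smooth $G$-manifold, and let $X'$ be the union of its exceptional fixed components. A $G$-map $f\colon X\to X$ is $G$-homotopic to a fixed point free $G$-map if and only if no class is essential and the restriction $X'\to X$ of $f$ is $G$-homotopic to a map without fixed points.
\end{Thm}

\begin{proof}
Necessity follows from Lemma~\ref{lemindex}. Conversely, by homotopy extension we may assume that $f$ has no fixed points on $X'$. By cocompactness, a small push into $\mathring X$ preserves this property. The function $m=0$ is admissible by Proposition~\ref{propzero}. Now run the induction in the proof of Theorem~\ref{thmwecken}, starting with $X_0=X'$ and adding only the fixed components $Y$ that are not contained in $X'$. They are not exceptional, and for each of them $Y\setminus A$ is disjoint from $X'$.
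\end{proof}

On $G$-Jiang spaces the exceptional components cause no obstruction, and we arrive at our main result.

\begin{Thm}\label{thmmain}
Let $G$ be a discrete group, and let $X$ be a cocompact proper smooth $G$-manifold which is a $G$-Jiang space. A $G$-map $f\colon X\to X$ is $G$-homotopic to a fixed point free $G$-map if and only if
\[
L(f;C)=0\quad\text{for every chamber }C.
\]
If $W$ acts transitively on the chambers of $Y$ for every fixed component $Y$, this condition is equivalent to $L_G(f)=0$.
\end{Thm}

\begin{proof}
Necessity follows from Lemma~\ref{lemindex}. If all $L(f;C)$ vanish, then no class is essential by Proposition~\ref{propjiang}, so $m=0$ is admissible. Run the induction in the proof of Theorem~\ref{thmwecken}. Use Proposition~\ref{propstep} for the non-exceptional components and Proposition~\ref{propflat} for the exceptional ones that are mapped to themselves. The last statement follows from~\eqref{eqsum}.
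\end{proof}

If $A$ has codimension at least two, then $Y$ has only one chamber. So Theorem~\ref{thmmain} contains~\cite[Theorem~6.3]{weber}, and it shows that the assumption $\dim Y\geq3$ is not needed there. It remains to decide when the codimension assumption can be dropped too. The underlying link between chambers and $2$-split groups is due to Ferrario~\cite{fer00}; we prove the two statements that we use.

\begin{Lem}\label{lemtrans}
If all isotropy groups of $X$ are $2$-split, then $W$ acts transitively on the chambers of $Y$, for every fixed component $Y$.
\end{Lem}

\begin{proof}
Any two chambers of $Y$ are joined by a path that meets $A$ only in finitely many points $z$, at which $X^{G_z}$ has codimension one in $Y$. It suffices to find, for each such $z$, an element of $W$ that exchanges the two sides.

Write $K=G_z=K_2\times K_o$ and $H=H_2\times H_o$ as products of a $2$-group and a group of odd order, and let $V=T_zX$. Nontrivial irreducible real representations of groups of odd order have even dimension. So $V^{H_2K_o}$ and $V^{H}$ both have even codimension in $V^{H_2}$. Since $V^K\subseteq V^{H_2K_o}\subseteq V^H$ and $V^K$ is a hyperplane in $V^H$, we get $V^{H_2K_o}=V^H$. Thus $K_o$ fixes $Y$ pointwise, and $K_o=H_o$.

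Hence $H_2$ is a proper subgroup of the $2$-group $K_2$, and some $k\in K_2\setminus H_2$ normalizes it. This element preserves $Y$ and acts nontrivially on $V^H$. It fixes the hyperplane $V^K$, so it is the reflection in that hyperplane.
\end{proof}

\begin{Lem}\label{lemrep}
A finite group $F$ that is not $2$-split has a subgroup $K$ with an orthogonal representation $V$ and a vector $v\neq0$ such that $V^K=0$, $V^{K_v}=\R v$ and $-v\notin Kv$.
\end{Lem}

\begin{proof}
Suppose first that $F$ has a normal $2$-complement $N$. A Sylow $2$-subgroup does not centralize $N$, so one of its elements $u$ acts on $N$ as an automorphism of order two. If $u$ moves $z\in N$, then it inverts the element $x=z^{-1}uzu^{-1}$, which has odd order $q>1$. Let $K=\langle x\rangle\rtimes\langle u\rangle$ act on $V=\C$, with $x$ acting as the rotation by $2\pi/q$ and $u$ as conjugation. Take $v=1$.

Otherwise, Frobenius' normal complement theorem~\cite[Theorem~7.4.5]{gor} gives a $2$-subgroup $P$ and an element $u$ of odd order $q$ that normalizes $P$ without centralizing it. By Burnside's theorem~\cite[Theorem~5.1.4]{gor}, $u$ acts nontrivially on the Frattini quotient of $P$. So it moves some character $\chi_0\colon P\to\{\pm1\}$. The character $\chi=\chi_0\chi_0^u$ is nontrivial, and the product of its conjugates under the $q$ powers of $u$ is trivial.

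Let $K=P\rtimes\langle u\rangle$, and let $V$ be induced from $\chi$. It has a basis of $q$ vectors which $u$ permutes cyclically. The group $P$ acts diagonally in this basis, with determinant one and with $V^P=0$. Let $v$ be the sum of the basis vectors, so that $V^{\langle u\rangle}=\R v$. If $-v\in Kv$, then some element of $P$ acts as $-\id$. This is impossible because $q$ is odd.
\end{proof}

\begin{Thm}\label{thmsplit}
For a discrete group $G$ the following are equivalent.
\begin{enumerate}
\item Every finite subgroup of $G$ is the direct product of a $2$-group and a group of odd order.
\item For every cocompact proper smooth $G$-manifold $X$ which is a $G$-Jiang space, every $G$-map $f\colon X\to X$ with $L_G(f)=0$ is $G$-homotopic to a fixed point free $G$-map.
\end{enumerate}
\end{Thm}

\begin{proof}
Lemma~\ref{lemtrans} and Theorem~\ref{thmmain} show that (1) implies (2).

If (1) fails, choose $K\leq G$, $V$ and $v$ as in Lemma~\ref{lemrep}, and put
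\[
X=G\times_KS(V\oplus\R^4),
\]
where $K$ acts trivially on $\R^4$. All fixed components are spheres of dimension at least three, so $X$ is a $G$-Jiang space. The fixed component $Y_0=S(\R v\oplus\R^4)$ has two chambers, the open hemispheres $C_+$ and $C_-$. They lie in different orbits because $-v\notin Kv$.

On this manifold the Lefschetz numbers of the orbits of chambers can be prescribed arbitrarily. To see this, construct a cellular $G$-map preserving each fixed component, by induction on the dimension. Let $Y$ be a fixed component, an $n$-sphere. Since $Y$ is $(n-1)$-connected, the map already defined on $A$ extends over the free $W$-cells of $Y\setminus A$. Now change it on one orbit of $n$-simplices in a chamber $C$ by an element of $\pi_n(Y)$ of degree $k$. By Proposition~\ref{propcell}, this changes $L(f;C)$ by $\pm k$, and it does not affect the other orbits of chambers treated so far.

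Choose $f$ with $L(f;C_+)=1$, with $L(f;C_-)=-1$, and with $L(f;C)=0$ on all other orbits of chambers. Then $L_G(f)=0$ by~\eqref{eqsum}. By Theorem~\ref{thmmain}, $f$ is not $G$-homotopic to a fixed point free map.
\end{proof}

In this last example $\lambda_G(f)$ vanishes too, since the fixed components are simply connected. The class over the equator of $Y_0$ covers both essential classes. So by Theorem~\ref{thmwecken}, the least number of fixed point orbits in the $G$-homotopy class of $f$ is exactly one.

\begin{thebibliography}{Won93}

\bibitem[Bro71]{brown} R.~F. Brown, \emph{The Lefschetz fixed point theorem}, Scott, Foresman and Co., 1971.

\bibitem[FH81]{fh} E.~Fadell and S.~Husseini, \emph{Local fixed point index theory for non simply connected manifolds}, Illinois J. Math. 25 (1981), 673--699.

\bibitem[FW88]{fw} E.~Fadell and P.~Wong, \emph{On deforming $G$-maps to be fixed point free}, Pacific J. Math. 132 (1988), 277--281.

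\bibitem[Fer99]{fer99} D.~L. Ferrario, \emph{A fixed point index for equivariant maps}, Topol. Methods Nonlinear Anal. 13 (1999), 313--340.

\bibitem[Fer00]{fer00} D.~L. Ferrario, \emph{Equivariant deformations of manifolds and real representations}, Pacific J. Math. 196 (2000), 353--368.

\bibitem[Fer01]{fer01} D.~L. Ferrario, \emph{Making equivariant maps fixed point free}, Topology Appl. 116 (2001).

\bibitem[Fer03]{fer03} D.~L. Ferrario, \emph{A M\"obius inversion formula for generalized Lefschetz numbers}, Osaka J. Math. 40 (2003).

\bibitem[Fom01]{fomenko} T.~N. Fomenko, \emph{On the least number of fixed points of an equivariant map}, Math. Notes 69 (2001), 88--98.

\bibitem[Gor80]{gor} D.~Gorenstein, \emph{Finite groups}, second edition, Chelsea, 1980.

\bibitem[Got65]{gottlieb} D.~H. Gottlieb, \emph{A certain subgroup of the fundamental group}, Amer. J. Math. 87 (1965), 840--856.

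\bibitem[Ill00]{illman} S.~Illman, \emph{Existence and uniqueness of equivariant triangulations of smooth proper $G$-manifolds with some applications to equivariant Whitehead torsion}, J. Reine Angew. Math. 524 (2000), 129--183.

\bibitem[Jez95]{jez} J.~Jezierski, \emph{A modification of the relative Nielsen number of H.~Schirmer}, Topology Appl. 62 (1995), 45--63.

\bibitem[Jia83]{jiang} B.~Jiang, \emph{Lectures on Nielsen fixed point theory}, Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem[Jia85]{jiangbraids} B.~Jiang, \emph{Fixed points and braids II}, Math. Ann. 272 (1985), 249--256.

\bibitem[KW10]{kw} J.~R. Klein and B.~Williams, \emph{Homotopical intersection theory II: equivariance}, Math. Z. 264 (2010), 849--880.

\bibitem[K\"u\c{c}25]{kucuk} B.~K\"u\c{c}\"uk, \emph{On the Klein and Williams conjecture for the equivariant fixed point problem}, arXiv:2505.04777.

\bibitem[LR03]{lr} W.~L\"uck and J.~Rosenberg, \emph{The equivariant Lefschetz fixed point theorem for proper cocompact $G$-manifolds}, in: High-dimensional manifold topology, World Scientific, 2003; arXiv:math/0208162.

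\bibitem[Pon15]{ponto} K.~Ponto, \emph{Equivariant fixed point theory}, Homology Homotopy Appl. 17 (2015); arXiv:0910.1274.

\bibitem[Sch86]{schirmer} H.~Schirmer, \emph{A relative Nielsen number}, Pacific J. Math. 122 (1986), 459--473.

\bibitem[Web07]{weber} J.~Weber, \emph{Equivariant Nielsen invariants for discrete groups}, Pacific J. Math. 231 (2007); arXiv:math/0606561.

\bibitem[Wil84]{wil} D.~Wilczy\'nski, \emph{Fixed point free equivariant homotopy classes}, Fund. Math. 123 (1984), 47--60.

\bibitem[Won93]{wong} P.~Wong, \emph{Equivariant Nielsen numbers}, Pacific J. Math. 159 (1993), 153--175.

\bibitem[Zha01]{zhao} X.~Zhao, \emph{On minimal fixed point numbers of relative maps}, Topology Appl. 112 (2001).

\end{thebibliography}

\end{document}
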